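\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wM}{\widetilde{M}}

\newtheorem{MainThm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Straight centralizers]{Straight centralizers in fundamental groups of
closed manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Kapovitch asked whether centralizers in the fundamental group of a
closed Riemannian manifold without conjugate points are straight, i.e.\
quasi-isometrically embedded. We give a positive answer in two cases. The first
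is that of an element with bounded strip, a condition on the geodesics which
accompany its axes. The second is that of a fundamental group which embeds in a
product of torsion-free Gromov hyperbolic groups. We show that such a group is
virtually a direct product, and obtain new closed aspherical manifolds on which
every metric has conjugate points. The question remains open in general.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finitely generated subgroup $H$ of a finitely generated group $\Gamma$ is
called \emph{straight}, or undistorted, if there is a constant $C$ such that the
word lengths satisfy
$$
|\alpha|_H\le C\,|\alpha|_\Gamma \qquad\text{for all }\alpha\in H .
$$
This does not depend on the finite generating sets.

Let $M$ be a closed Riemannian manifold and $\Gamma$ the group of deck
transformations of its universal cover $\wM$. The centralizer $Z(\gamma)$ of an
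element $\gamma\in\Gamma\setminus\{1\}$ acts cocompactly on the sublevel sets
$$
U_R=\{x\in\wM \mid d_\gamma(x)\le R\},\qquad d_\gamma(x)=d(x,\gamma x),
$$
of the displacement function. In non-positive curvature these sets are convex, and
hence centralizers are straight. The same conclusion holds in every
semihyperbolic group \cite{AB95}.

If $M$ is only assumed to have no conjugate points, neither convexity nor a fellow
traveller property of geodesics is available. Some of the algebraic consequences
of non-positive curvature persist nevertheless. Abelian subgroups of $\Gamma$ are
straight and solvable subgroups are virtually abelian. This is due to Croke and
Schroeder \cite{CS86} for analytic metrics, and to Kleiner (unpublished) and
Lebedeva \cite{Le02} in general; see also \cite{Di18}. Ivanov and Kapovitch
\cite{IK14} proved that $Z(\gamma)$ is finitely presented and virtually splits
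over $\gamma$. In \cite[Section 8]{IK14} they ask whether $\Gamma$ is
semihyperbolic (see also \cite{BM21}) and whether $Z(\gamma)$ is straight. These
questions cannot be settled by changing the metric, since there is a closed
manifold without conjugate points which carries no metric of non-positive
curvature \cite{OA26}.

In this paper we study the second question. Let $\ell(\gamma)=\min d_\gamma$, let
$c$ be an axis of $\gamma$ and let
$b^+(x)=\lim_{t\to\infty}\bigl(d(x,c(t))-t\bigr)$ be its Busemann function. Along
an axis, $b^+$ decreases at unit rate. For any unit speed geodesic
$\sigma:I\to\wM$ we measure the deviation from this rate by the \emph{excess}
$$
e(\sigma)=\sup\bigl\{\,t-s+b^+(\sigma(t))-b^+(\sigma(s)) \mid s,t\in I,\ s\le t\,\bigr\}
\in[0,\infty].
$$
It does not depend on the choice of $c$. We call $\sigma$ \emph{calibrated} if
$e(\sigma)=0$, and \emph{complete} if $I=\R$.

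\begin{definition}\label{def:strip}
The element $\gamma$ has \emph{bounded strip} if for some $R>\ell(\gamma)$ the
following two conditions hold.
\begin{enumerate}
\item[(S1)] Every complete calibrated geodesic contained in $U_R$ stays at bounded
distance from $c$.
\item[(S2)] No complete geodesic of finite excess contained in $U_R$ meets the
level set $\{d_\gamma=R\}$.
\end{enumerate}
\end{definition}

\begin{MainThm}\label{thm:main}
Let $M$ be a closed smooth $(C^\infty)$ Riemannian manifold without conjugate
points. If $\gamma\in\pi_1(M)\setminus\{1\}$ has bounded strip, then $Z(\gamma)$
is straight in $\pi_1(M)$.
\end{MainThm}

\begin{remark}
\begin{itemize}
\item The hypothesis concerns a single sublevel set $U_R$, which is compact modulo
$Z(\gamma)$. Nothing is assumed about geodesics that leave $U_R$, although these
are the ones that could shorten distances between points of a $Z(\gamma)$-orbit.
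\item The bound in (S1) may depend on the geodesic.
\item In non-positive curvature (S1) is automatic, and $\gamma$ has bounded strip
if and only if the union of the geodesics parallel to $c$ lies in a bounded
neighborhood of the union of the axes (see Remark~\ref{rem:npc}). This explains
the name. It also shows that the hypothesis can fail, for instance for a glide
reflection of the plane.
\end{itemize}
\end{remark}

In particular, straightness follows from a condition that can be checked
arbitrarily close to the axes.

\begin{MainThm}\label{thm:isolated}
Let $M$ be a closed smooth Riemannian manifold without conjugate points and
$\gamma\in\pi_1(M)\setminus\{1\}$. Assume that for some $R>\ell(\gamma)$ every
complete calibrated geodesic contained in $U_R$ is an axis of $\gamma$. Then
$Z(\gamma)$ is straight in $\pi_1(M)$.
\end{MainThm}

In the next result the assumption on the geodesics is replaced by coarse
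hyperbolicity.

\begin{MainThm}\label{thm:products}
Let $M$ be a closed smooth Riemannian manifold without conjugate points. Assume
that $\pi_1(M)$ embeds in a direct product of finitely many torsion-free Gromov
hyperbolic groups. Then $\pi_1(M)$ is isomorphic to a subgroup of finite index in
a direct product of subgroups of these groups. Furthermore, the centralizer of
every element of $\pi_1(M)$ is straight.
\end{MainThm}

The proof shows, for example, that the mapping torus of a product of two
pseudo-Anosov maps has no metric without conjugate points. Its fundamental group
satisfies all the restrictions from \cite{CS86,Le02,IK14} listed above
(see subsection~\ref{subsec:example}). The splitting in
Theorem~\ref{thm:products} is in the spirit of the theorem of Baumslag and
Roseblade \cite{BR84} on subgroups of products of free groups, and of Monod's
splitting theorem for CAT(0) spaces \cite{Mo06}.

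These results do not answer the question of Ivanov and Kapovitch in full. We do
not know how to treat a general element for which (S1) or (S2) fails at every
level $R$.

The proof of Theorem~\ref{thm:main} does not use the geodesic from a point $p$ on
an axis to $\alpha p$, $\alpha\in Z(\gamma)$, over which we have no control. We use
instead the geodesic from $p$ to $\alpha\gamma^kp$, with $k$ proportional to
$d(p,\alpha p)$. Its length is still linear in $d(p,\alpha p)$, and its excess per
unit length is small. We show that such a geodesic cannot touch the boundary of
$U_R$ from inside. Since geodesics depend continuously on their endpoints, it
cannot leave $U_R$ at all.

The excess is the calibrated action of Aubry--Mather theory, and the cut and paste
argument of Lemma~\ref{lem:exchange} is of a kind familiar from that theory
\cite{Ma93}. Continuity in the endpoints was used in a related way by Ruggiero
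\cite{Ru94} for expansive geodesic flows. The main outside input is the theorem of
Ivanov and Kapovitch on Busemann functions of axes, and this is where the
smoothness of the metric is needed.

\section{Axes and Busemann functions}\label{sec:axes}

Throughout, $M=\wM/\Gamma$ is a closed connected smooth Riemannian manifold
without conjugate points, and geodesics have unit speed. Any two points of $\wM$
are joined by a unique geodesic. It is minimizing and depends continuously on its
endpoints.

\subsection{Basic facts on displacement functions}

An \emph{axis} of $\gamma\in\Gamma\setminus\{1\}$ is a complete geodesic which
$\gamma$ translates forward along itself. We denote the union of the axes by
$A_\gamma$.

\begin{theorem}\label{thm:CS}
For each $\gamma\in\Gamma\setminus\{1\}$ the following holds.
\begin{enumerate}
\item The function $d_\gamma$ attains a positive minimum $\ell(\gamma)$, exactly on
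$A_\gamma$. Every axis $c$ satisfies $\gamma c(t)=c(t+\ell(\gamma))$.
\item For $R>\ell(\gamma)$ the set $U_R$ is path connected and $U_R/Z(\gamma)$ is
compact. The group $Z(\gamma)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
This goes back to Croke and Schroeder \cite{CS86}. See Lemma 2.1, the proof of
Lemma 2.2 and Remark 2.3 in \cite{IK14}.
\end{proof}

Until the end of section~\ref{sec:straight} we fix $\gamma\ne1$ and an axis $c$ of
$\gamma$. We write $\ell=\ell(\gamma)$, $p=c(0)$ and
$$
b^\pm(x)=\lim_{t\to\infty}\bigl(d(x,c(\pm t))-t\bigr),\qquad b^0=b^++b^- .
$$
The functions $b^\pm$ are $1$-Lipschitz and satisfy $b^\pm(c(t))=\mp t$ and
$b^\pm(\gamma x)=b^\pm(x)\mp\ell$.

\begin{theorem}[Ivanov--Kapovitch]\label{thm:IK}
The Busemann functions of any two axes of $\gamma$ differ by a constant. For
$\alpha\in Z(\gamma)$ the functions $b^\pm\circ\alpha-b^\pm$ are constant. The
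function $b^0$ vanishes on $A_\gamma$.
\end{theorem}

\begin{proof}
Apply Proposition 3.1, Lemma 4.1 and Corollary 3.4 of \cite{IK14} to $\gamma$ and
$\gamma^{-1}$.
\end{proof}

For $\alpha\in Z(\gamma)$ the constant $b^0\circ\alpha-b^0$ is zero, because
$\alpha$ preserves $A_\gamma$. Thus $b^0$ is $Z(\gamma)$-invariant, and therefore
bounded on each $U_R$.

\subsection{The excess}

For $x,y\in\wM$ define
$$
e(x,y)=d(x,y)+b^+(y)-b^+(x).
$$
This function is continuous. For all $x,y,z\in\wM$ and $\alpha\in Z(\gamma)$ we
have
\begin{gather}
0\le e(x,y)\le 2d(x,y),\qquad e(\alpha x,\alpha y)=e(x,y),\label{eqn:e1}\\
e(x,z)\le e(x,y)+e(y,z),\label{eqn:e2}
\end{gather}
with equality in \eqref{eqn:e2} if $y$ lies on the geodesic segment from $x$ to
$z$. In particular $e(x,z)$ is the excess of this segment as defined in the
introduction. By Theorem~\ref{thm:IK} every axis of $\gamma$ is calibrated.

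\begin{lemma}\label{lem:excess}
Let $x,y\in\wM$.
\begin{enumerate}
\item $\limsup_{j\to\infty}e(x,\gamma^jy)\le b^0(y)$.
\item If $y\in A_\gamma$ and $e(x,y)=0$, then $x\in A_\gamma$.
\item If $x\in A_\gamma$ and $e(x,y)\le b^0(y)$, then $y\in A_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the definition of $b^\pm$ we have $e(x,c(t))\to0$ and
$e(c(-t),y)\to b^0(y)$ as $t\to\infty$. If $j\ell\ge2t$, then
$e(c(t),\gamma^jc(-t))=0$. Hence \eqref{eqn:e1} and \eqref{eqn:e2} give
$$
e(x,\gamma^jy)\le e(x,c(t))+e(c(-t),y).
$$
Now let $j\to\infty$ and then $t\to\infty$.

(2) The assumptions give
$$
d(x,\gamma y)\ge b^+(x)-b^+(\gamma y)=d(x,y)+\ell=d(x,y)+d(y,\gamma y).
$$
So $x$ lies on the complete geodesic through $y$ and $\gamma y$, which is an axis.

(3) Since $b^+(x)=-b^-(x)$, the assumption reads $d(x,y)\le b^-(y)-b^-(x)$.
Therefore
$$
d(\gamma^{-1}x,y)\ge b^-(y)-b^-(\gamma^{-1}x)\ge d(x,y)+\ell
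=d(\gamma^{-1}x,x)+d(x,y),
$$
and $y$ lies on the axis through $\gamma^{-1}x$ and $x$.
\end{proof}

\begin{remark}\label{rem:npc}
Suppose that the curvature is non-positive, and let $\sigma$ be a complete geodesic
of finite excess in $U_R$. The functions $b^+(\sigma(t))+t$ and
$d(\sigma(t),A_\gamma)$ are convex and bounded, hence constant. So $\sigma$ is
asymptotic to $c$ and parallel to its projection to the convex set $A_\gamma$,
which must then be an axis. Conversely, a geodesic parallel to $c$ and oriented
like $c$ is calibrated, and $d_\gamma$ is constant along it. Hence (S1) always
holds. As the parallel set of $c$ is connected, (S2) holds if and only if
$d_\gamma<R$ on that set. This remark is not used in the proofs.
\end{remark}

\section{Geodesics of small excess}\label{sec:small}

A long geodesic with small excess per unit length might still have a large excess
on a short subsegment. We first show that (S1) prevents this. By
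Lemma~\ref{lem:excess}(1), the excess of a subsegment can be reduced by making
additional turns around $\gamma$. These turns can be removed at almost no cost from
another part of the geodesic.

\begin{lemma}\label{lem:exchange}
Assume that $R>\ell$ satisfies {\rm(S1)}. Let $\sigma_i:I_i\to U_R$ be geodesic
segments of lengths $L_i$, with $0\in I_i$, such that
$$
L_i\to\infty\qquad\text{and}\qquad e(\sigma_i)/L_i\to0 .
$$
Assume that the vectors $\dot\sigma_i(0)$ converge and that the endpoints of $I_i$
converge in $[-\infty,\infty]$. Then the limit geodesic $\sigma:I\to U_R$ satisfies
\begin{equation}\label{eqn:exchange}
e(\sigma(s),\sigma(t))\le b^0(\sigma(t))\qquad\text{for all } s\le t\text{ in }I .
\end{equation}
In particular, $\sigma$ has finite excess.
\end{lemma}

\begin{proof}
The closed interval $I$ is unbounded. By continuity it suffices to consider
interior points $s<t$ of $I$. Then $[s,t]\subset I_i$ for large $i$.

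\emph{Step 1: an almost calibrated subsegment.} Put
$n_i=\bigl(L_i/(1+e(\sigma_i))\bigr)^{1/2}$. Then
$$
n_i\to\infty,\qquad n_i/L_i\to0,\qquad n_i\,e(\sigma_i)/L_i\to0 .
$$
For large $i$ the set $I_i\setminus(s,t)$ contains at least $L_i/(4n_i)$ intervals
of length $2n_i$ with disjoint interiors. The excess is non-negative and additive
along $\sigma_i$. So on one of these intervals, say $J_i=[m_i-n_i,m_i+n_i]$, the
excess of $\sigma_i$ is at most $4n_ie(\sigma_i)/L_i$, which tends to $0$.

After passing to a subsequence, all $J_i$ lie on the same side of $[s,t]$. Since
$U_R/Z(\gamma)$ is compact, we may also assume that there are
$\alpha_i\in Z(\gamma)$ such that the geodesics $u\mapsto\alpha_i\sigma_i(m_i+u)$
converge. Their limit $\tau$ is a complete calibrated geodesic in $U_R$.

\emph{Step 2: an almost closed subsegment.} By (S1) there are integers $j_n$ such
that the sequence $\gamma^{-j_n}\tau(n)$, $n\ge0$, is bounded. Since
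$$
b^+(\gamma^{-j_n}\tau(n))=b^+(\tau(0))-n+j_n\ell ,
$$
we have $j_n\to\infty$. Fix $\varepsilon>0$. We choose two terms of a convergent
subsequence of $\gamma^{-j_n}\tau(n)$, with indices $n<n'$, such that
$j=j_{n'}-j_n$ satisfies $d(\gamma^j\tau(n),\tau(n'))<\varepsilon$. Here $j$ can be
taken arbitrarily large. By Lemma~\ref{lem:excess}(1) we can therefore arrange that
\begin{equation}\label{eqn:jlarge}
e(\sigma(s),\gamma^j\sigma(t))\le b^0(\sigma(t))+\varepsilon .
\end{equation}
For large $i$ the points $z_i=\sigma_i(m_i+n)$ and $z_i'=\sigma_i(m_i+n')$ lie on
$\sigma_i(J_i)$. As $\alpha_i$ commutes with $\gamma$, they satisfy
$d(\gamma^jz_i,z_i')<\varepsilon$ for large $i$, and so
\begin{equation}\label{eqn:return}
e(\gamma^jz_i,z_i')=e(z_i,\gamma^{-j}z_i')\le2\varepsilon .
\end{equation}

\emph{Step 3: cut and paste.} Write $x_i=\sigma_i(s)$ and $y_i=\sigma_i(t)$. If
$J_i$ lies to the right of $[s,t]$, then $x_i,y_i,z_i,z_i'$ lie on $\sigma_i$ in
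this order. Using \eqref{eqn:e1}, \eqref{eqn:e2} and \eqref{eqn:return} we obtain
\begin{align*}
e(x_i,y_i)+e(y_i,z_i)&\le e(x_i,z_i')\\
&\le e(x_i,\gamma^jy_i)+e(\gamma^jy_i,\gamma^jz_i)+e(\gamma^jz_i,z_i')\\
&\le e(x_i,\gamma^jy_i)+e(y_i,z_i)+2\varepsilon .
\end{align*}
If $J_i$ lies to the left, the order is $z_i,z_i',x_i,y_i$, and
\begin{align*}
e(z_i',x_i)+e(x_i,y_i)&\le e(z_i,y_i)\\
&\le e(z_i,\gamma^{-j}z_i')+e(\gamma^{-j}z_i',\gamma^{-j}x_i)+e(\gamma^{-j}x_i,y_i)\\
&\le 2\varepsilon+e(z_i',x_i)+e(x_i,\gamma^jy_i).
\end{align*}
In both cases $e(x_i,y_i)\le e(x_i,\gamma^jy_i)+2\varepsilon$. The integer $j$ does
not depend on $i$. Letting $i\to\infty$ and using \eqref{eqn:jlarge}, we get
$$
e(\sigma(s),\sigma(t))\le b^0(\sigma(t))+3\varepsilon .
$$
This proves \eqref{eqn:exchange}. The last assertion follows because $b^0$ is
bounded on $U_R$.
\end{proof}

The following proposition takes the place of the convexity of $U_R$.

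\begin{proposition}\label{prop:barrier}
Assume that $R>\ell$ satisfies {\rm(S1)} and {\rm(S2)}. Then there is $\kappa>0$
with the following property. If $\sigma$ is a geodesic segment of length
$L\ge1/\kappa$, with both endpoints in $U_{\ell+\kappa}$ and with
$e(\sigma)\le\kappa L$, then the maximum of $d_\gamma$ on $\sigma$ is different
from $R$.
\end{proposition}

\begin{proof}
Otherwise there is, for each $i\ge1$, a segment $\sigma_i:I_i\to U_R$ which
satisfies the assumptions with $\kappa=1/i$ and meets $\{d_\gamma=R\}$. We
parametrize it so that $d_\gamma(\sigma_i(0))=R$. After applying elements of
$Z(\gamma)$ and passing to a subsequence, we are in the situation of
Lemma~\ref{lem:exchange}. The limit $\sigma:I\to U_R$ has finite excess and
satisfies \eqref{eqn:exchange}. Moreover $d_\gamma(\sigma(0))=R$, so that
$\sigma(0)\notin A_\gamma$, and $\sigma$ maps each finite endpoint of $I$ to
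$A_\gamma$.

The case $I=\R$ is excluded by (S2). If $I$ has a right endpoint $t$, then
$$
e(\sigma(0),\sigma(t))\le b^0(\sigma(t))=0,
$$
and Lemma~\ref{lem:excess}(2) gives $\sigma(0)\in A_\gamma$. If $I$ has a left
endpoint $s$, then
$$
e(\sigma(s),\sigma(0))\le b^0(\sigma(0)),
$$
and Lemma~\ref{lem:excess}(3) gives $\sigma(0)\in A_\gamma$. In each case we have a
contradiction.
\end{proof}

\section{The straightness of centralizers}\label{sec:straight}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $R$ satisfy (S1) and (S2), and let $\kappa$ be given by
Proposition~\ref{prop:barrier}. Fix $\alpha\in Z(\gamma)$ and put
$D=d(p,\alpha p)$. Let $k$ be the least integer with
\begin{equation}\label{eqn:k}
k\ell\ge D+\frac{2D+1}{\kappa}.
\end{equation}
We claim that the geodesic from $p$ to $\alpha\gamma^kp$ is contained in $U_R$.

For $y\in\wM$ let $H(y)$ be the maximum of $d_\gamma$ on the geodesic from $p$ to
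$y$. Since there are no conjugate points, $H$ is continuous. By
Proposition~\ref{prop:barrier} it does not take the value $R$ on the set
$$
V=\bigl\{y\in U_{\ell+\kappa}\mid e(p,y)+1\le\kappa\,d(p,y)\bigr\}.
$$
We have $H=\ell<R$ on the axis $c$. So it suffices to join $\alpha\gamma^kp$ to a
point of $c$ by a path in $V$.

By Theorem~\ref{thm:CS}(2) there is a path $q:[0,1]\to U_{\ell+\kappa}$ from $p$ to
$\alpha p$. Let $B=\max_ud(p,q(u))$. We need no bound on $B$. For $m\ge0$ we have
$$
e(p,\gamma^mq(u))\le e(p,\gamma^mp)+e(p,q(u))\le2B,\qquad
d(p,\gamma^mq(u))\ge m\ell-B .
$$
Hence for sufficiently large $m\ge k$ the path $\gamma^mq$ lies in $V$. It joins
$c(m\ell)$ to $\alpha c(m\ell)$.

Next, $\alpha c$ is an axis of $\gamma$. For $t\ge0$ we therefore have
$$
e(p,\alpha c(t))\le e(p,\alpha p)\le2D,\qquad d(p,\alpha c(t))\ge t-D .
$$
By \eqref{eqn:k} the point $\alpha c(t)$ lies in $V$ for all $t\ge k\ell$. This
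joins $\alpha c(m\ell)$ to $\alpha c(k\ell)=\alpha\gamma^kp$ in $V$, and the claim
follows.

Choose $r>0$ such that the balls $B(\beta p,r)$, $\beta\in Z(\gamma)$, cover $U_R$.
The set
$$
S=\{\gamma^{\pm1}\}\cup\{\beta\in Z(\gamma)\mid d(p,\beta p)\le2r+1\}
$$
is finite and independent of $\alpha$. The geodesic from $p$ to $\alpha\gamma^kp$
has length at most $D+k\ell$. We divide it by points $x_0,\dots,x_N$ into
$N\le D+k\ell+1$ pieces of length at most $1$. By the claim there are
$\beta_i\in Z(\gamma)$ with $d(x_i,\beta_ip)\le r$, and we can take $\beta_0=1$ and
$\beta_N=\alpha\gamma^k$. Then $\beta_{i-1}^{-1}\beta_i\in S$ for all $i$. Thus $S$
generates $Z(\gamma)$, and
$$
|\alpha|_S\le N+k\le D+k(\ell+1)+1\le C\bigl(d(p,\alpha p)+1\bigr),
$$
where $C$ depends only on $\ell$ and $\kappa$. Since $d(p,\alpha p)$ is bounded by
a constant multiple of $|\alpha|_\Gamma$, the subgroup $Z(\gamma)$ is straight.
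\qed

\subsection{Proof of Theorem~\ref{thm:isolated}}

By Theorem~\ref{thm:main} it is enough to verify (S1) and (S2). Any two axes of
$\gamma$ are at bounded distance from each other, so (S1) holds.

Let $\sigma:\R\to U_R$ be a geodesic of finite excess. Lemma~\ref{lem:exchange},
applied to the restrictions of $\sigma$ to $[-i,i]$, shows that $\sigma$ satisfies
\eqref{eqn:exchange}. Choose $t_n\to\infty$ and $\alpha_n\in Z(\gamma)$ such that
the geodesics $u\mapsto\alpha_n\sigma(t_n+u)$ converge. The limit is a complete
geodesic in $U_R$, and it is calibrated because $e(\sigma)<\infty$. By assumption
it is an axis. Since $b^0$ is $Z(\gamma)$-invariant and vanishes on $A_\gamma$, we
get $b^0(\sigma(t_n))\to0$. For $s\le t$ and large $n$ we have
$$
e(\sigma(s),\sigma(t))\le e(\sigma(s),\sigma(t_n))\le b^0(\sigma(t_n)).
$$
So $\sigma$ is calibrated, and hence an axis. In particular it does not meet
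$\{d_\gamma=R\}$, which proves (S2). \qed

\section{Subgroups of products of hyperbolic groups}\label{sec:products}

\subsection{A finite index criterion}

We put $\ell(1)=0$. The following fact is well known. It is part of the statement
that translation length is a norm on abelian subgroups \cite{CS86,Le02,Di18}.

\begin{lemma}\label{lem:subadd}
If $\alpha,\beta\in\Gamma$ commute, then
$\ell(\alpha\beta)\le\ell(\alpha)+\ell(\beta)$.
\end{lemma}

\begin{proof}
Axes exist and are minimizing. Hence $\ell(w)=\lim_n d(x,w^nx)/n$ for all
$w\in\Gamma$ and $x\in\wM$. Now use
$d(x,\alpha^n\beta^nx)\le d(x,\alpha^nx)+d(x,\beta^nx)$.
\end{proof}

\begin{proposition}\label{prop:index}
Let $\Gamma$ be a subgroup of $G=G_1\times\dots\times G_m$ which projects onto each
factor. Assume that each $N_i=\Gamma\cap G_i$ contains an element $k_i$ such that
$\langle k_i\rangle$ has finite index in the centralizer of $k_i$ in $G_i$. If
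$\Gamma$ is the fundamental group of a closed manifold without conjugate points,
then $\Gamma$ has finite index in $G$.
\end{proposition}

\begin{proof}
Since $\Gamma$ projects onto $G_i$, every $G_i$-conjugate of an element of $N_i$ is
also a $\Gamma$-conjugate of it. In particular the subgroup
$N=N_1\times\dots\times N_m$ of $\Gamma$ is normal in $G$.

Let $k=k_1\cdots k_m$ and $g=(g_1,\dots,g_m)\in G$. Then $gkg^{-1}$ is the product
of the commuting elements $g_ik_ig_i^{-1}\in\Gamma$, and
$\ell(g_ik_ig_i^{-1})=\ell(k_i)$. Lemma~\ref{lem:subadd} gives
$$
\ell(gkg^{-1})\le\ell(k_1)+\dots+\ell(k_m)\qquad\text{for all }g\in G .
$$
Because $M$ is compact, $\Gamma$ has only finitely many conjugacy classes on which
$\ell$ is below a given bound. So the conjugacy class of $k$ in $G$ is a finite
union of conjugacy classes of $\Gamma$. In other words, $G=\Gamma F\,Z_G(k)$ for
some finite set $F\subset G$, where $Z_G(k)$ is the centralizer of $k$ in $G$.

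The subgroup $K=\langle k_1\rangle\times\dots\times\langle k_m\rangle$ of $N$ has
finite index in $Z_G(k)$, say $Z_G(k)=KF'$ with $F'$ finite. For $f\in F$ we have
$fKf^{-1}\subset N\subset\Gamma$. Hence $G=\Gamma FKF'=\Gamma FF'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:products}}

We may assume that $\Gamma=\pi_1(M)$ is non-trivial. Let
$\Gamma\le H_1\times\dots\times H_m$, where the $H_i$ are torsion-free and
hyperbolic. If $\Gamma\cap H_i$ is trivial, then $\Gamma$ embeds in the product of
the other factors. After discarding factors one at a time, we can therefore assume
that all $\Gamma\cap H_i$ are non-trivial. Let $G_i$ be the projection of $\Gamma$
to $H_i$. It is finitely generated.

In a torsion-free hyperbolic group the centralizer of a non-trivial element is
infinite cyclic and straight \cite[Chapter III.$\Gamma$.3]{BH99}. These properties
pass to the finitely generated subgroup $G_i$. So any non-trivial
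$k_i\in\Gamma\cap G_i$ satisfies the assumption of Proposition~\ref{prop:index},
and $\Gamma$ has finite index in $G=G_1\times\dots\times G_m$.

For $\gamma=(\gamma_1,\dots,\gamma_m)\in\Gamma$ the centralizer $Z_G(\gamma)$ is the
product of the groups $Z_{G_i}(\gamma_i)$. Each of them is either $G_i$ or a
straight cyclic subgroup of $G_i$. Hence $Z_G(\gamma)$ is straight in $G$. The group
$Z(\gamma)=\Gamma\cap Z_G(\gamma)$ has finite index in $Z_G(\gamma)$, and is
therefore straight in $\Gamma$. \qed

\subsection{An example}\label{subsec:example}

Let $\varphi_i$ be a pseudo-Anosov mapping class of a closed orientable surface
$\Sigma_i$, $i=1,2$, represented by a diffeomorphism. By Thurston's hyperbolization
theorem, the fundamental group $G_i$ of its mapping torus is torsion-free and
hyperbolic. Let $\theta_i:G_i\to\Z$ be the epimorphism with kernel
$\pi_1(\Sigma_i)$. The mapping torus $W$ of $\varphi_1\times\varphi_2$ is a closed
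aspherical $5$-manifold with
$$
\pi_1(W)=\{(g_1,g_2)\in G_1\times G_2\mid\theta_1(g_1)=\theta_2(g_2)\}.
$$
This group projects onto both factors, meets both non-trivially and has infinite
index. By Proposition~\ref{prop:index}, every Riemannian metric on $W$ has conjugate
points.

On the other hand, $\pi_1(W)$ is a subgroup of the fundamental group of a product of
two closed hyperbolic $3$-manifolds. So its abelian subgroups are straight and its
solvable subgroups are virtually abelian. The centralizer of $(g_1,g_2)$ is free
abelian of finite rank if both entries are non-trivial. The centralizer of
$(g_1,1)$, $g_1\ne1$, is $Z_{G_1}(g_1)\times\pi_1(\Sigma_2)\cong\Z\times\pi_1(\Sigma_2)$,
and similarly for $(1,g_2)$. Thus all centralizers of non-trivial elements are
finitely presented and virtually split.

\end{document}
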